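\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BR}{\mathbf R}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\BM}{\mathbf M}
\newcommand{\BG}{\mathbf G}
\newcommand{\BS}{\mathbf S}
\newcommand{\BE}{\mathbb E}
\newcommand{\HH}{\widehat{\mathbf H}}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\SA}{\mathcal A}
\newcommand{\SC}{\mathcal C}
\newcommand{\SE}{\mathcal E}
\newcommand{\SQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{filling}{Filling Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
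\newtheorem*{note}{Note}

\begin{document}

\title{Sparks and Grundles from Rough Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and Lawson showed that sparks, grundles and holonomy maps with smooth
curvature are equivalent. We determine how far this equivalence extends when
the holonomy is only measurable and no curvature is given. A Dini condition on
the holonomy of small cycles suffices to produce a current with that holonomy,
and in positive degree the condition is optimal. For holonomy maps of degree
$k$ and Sobolev class $(s,p)$, $0<s\le1$, on an $n$-manifold we identify the
corresponding sparks and find exactly when grundles exist. The answers change
as $(k+s)p$ passes $k+1$, $k+2$ and $n$.
\end{abstract}

\maketitle

\section*{Contents}

\quad1. Measurable Holonomy Maps

\quad2. Rough Sparks

\quad3. Dyadic Cochains

\quad4. From Holonomy Maps to Sparks

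\quad5. Rough Grundles

\quad6. Curvature of Finite Mass

\quad7. Applications and Examples

\section*{Introduction}

Our aim is to find out how much regularity is needed for the different
descriptions of differential characters to agree. Harvey and Lawson [HL]
established canonical isomorphisms
$$
\HH^k_{\rm spark}(X)\ \cong\ \HH^k_{\rm grundle}(X)\ \cong\ \Hol^k(X).
$$
Here a spark is a current $a$ with $da=\phi-R$, where $\phi$ is a smooth form
and $R$ is integrally flat. A grundle is the degree $k$ version of a line
bundle with connection. A holonomy map is a homomorphism $H$ from $k$-cycles to
$\BR/\BZ$ with $H(\partial c)\equiv\int_c\phi$ for a smooth form $\phi$.

We remove the form $\phi$ from the last definition and ask only that $H$ be
measurable. The regularity of $H$ is then read off from its {\bf modulus}
$\omega_p(H,\e)$, an $L^p$-average of $|H(\partial c)|$ over $(k+1)$-simplices
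$c$ of size $\e$. For the maps of [HL] the modulus is $O(\e^{k+1})$.

In \S1 we make this precise and define the group $\Hol^k_{s,p}(X)$ of
{\bf holonomy maps of class $(s,p)$}, for $0<s\le1$ and $1\le p<\infty$. Their
modulus decays like $\e^{k+s}$. In degree $0$ they are the circle-valued maps
of class $W^{s,p}$, or $BV$ if $s=p=1$. The theory is governed by the numbers
$$
\g=(k+s)p\qquad\text{and}\qquad q=\frac{\g}{k+1}.
$$

In \S2 we define the group $\HH^k_{s,p}(X)$ of {\bf spark classes of class
$(s,p)$}. The spark equation and spark equivalence are those of [HL]. The
curvature $\phi$ now lies in $dW^{s,p}+L^q$, with smooth forms in place of
$L^q$ when $q<1$.

In \S3 we build chain maps from cochains on dyadic cubes to currents, and in
\S4 we use them to reconstruct a spark from its holonomy. Theorem \ref{dini}
says that {\sl a measurable holonomy map with
$$
\int_0^1\frac{\omega_1(H,\e)}{\e^{k}}\,\frac{d\e}{\e}<\infty
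$$
is given, modulo $\BZ$, by integration of a locally integrable $k$-form}.
Theorem \ref{main} says that {\sl holonomy is an isomorphism}
$$
\HH^k_{s,p}(X)\ \cong\ \Hol^k_{s,p}(X)\qquad\text{\sl whenever }\g\ne k+1 .
$$

In \S5 we decide when every holonomy map of class $(s,p)$ comes from a grundle
(Theorem \ref{grundles}). For $s<1$ and $n=\dim X\ge k+2$ the results are as
follows.
$$
\begin{array}{l|l|l}
\text{range}&\text{spark equation}&\text{connection forms of a grundle}\\
\hline
\g<k+1& a\in W^{s,p},\ R=0& W^{s,p}\\
k+1\le\g<k+2&\phi\in dW^{s,p}+L^q&\text{none in general, as }dR\ne0\\
k+2\le\g<n&\phi\in dW^{s,p}+L^q,\ dR=0&W^{s,p}+W^{1,q},\text{ not }W^{s,p}\\
n\le\g&\phi\in dW^{s,p}+\text{smooth}&W^{s,p}
\end{array}
$$
In the last two ranges sparks, grundles and holonomy maps are all equivalent,
and the $3\times3$ grid of [HL] holds.

In \S6 we treat the corner $s=p=1$ on compact manifolds. This case, and no
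other, relies on the recent comparison of real and integral fillings [NIF].

In \S7 we show that the hypotheses are sharp. For $k\ge1$ no weaker concave
bound on $\e^{-k}\omega_1$ can replace the Dini condition. On the line
$\g=k+1$, $s<1$, we prove only that each holonomy map comes from a unique spark
class. When $n\ge k+2$ this cannot be turned into an isomorphism by shrinking
the vector space of curvatures.

Differential characters are due to Cheeger and Simons [CS], and the theory of
sparks was developed in [HLZ]. Simons and Sullivan [SS] later explained the
isomorphisms of [HL] by an axiomatic characterization, and Bunke and Schick
[BS] gave one for many other cohomology theories. In all of this work the
curvature is smooth. In degree $0$ our theorems are known results on lifting
circle-valued maps. The range in which a lift of the same regularity exists was
found by Bethuel and Zheng [BZ] for $s=1$ and by Bourgain, Brezis and Mironescu
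[BBM$_1$] in general. The space $W^{s,p}+W^{1,sp}$ comes from the work of
Bourgain and Brezis [BB], Nguyen [N] and Mironescu [M], and the $BV$ case is in
[GMS] and [DI]. For $s=1$ and $k=n-2$ our curvatures are the forms with integer
fluxes of Petrache and Rivi\`ere [PR] and Caniato and Gaia [CG].

Several tools are borrowed. Plans are a version for polyhedra of the test plans
of [AGS]. Lifting one dyadic scale at a time is the method of [BBM$_1$] for
$sp<1$, and a related gauge fixing on the $2$-torus appears in [Ch]. The chain
maps of \S3 are forms of the \v Cech--de Rham zig-zag. The integer cochain $m$
of \S4 is the lattice monopole current of [DT].

\begin{note}
Throughout, $X$ is an oriented $n$-manifold without boundary and $0\le k<n$. We
embed $X$ properly in $\BR^N$, use the induced metric, and write $r$ for the
nearest point retraction of a tubular neighborhood. Currents are graded by
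degree, $\BM$ denotes mass, and $\SE^*$ denotes smooth forms. Rectifiable
currents have integer multiplicity. For $\theta\in\BR/\BZ$, $|\theta|$ is the
distance to $0$.

{\sl Function spaces, and the words flat, integrally flat and rectifiable, are
meant locally.} If $X$ is not compact, each estimate is made on an arbitrary
compact set, its right side is taken on a larger one, and the constant $C$ may
depend on both.

We use three standard facts (see [F, 4.1.17--18] and [T]). First, the flat
currents are those of the form $\alpha+d\beta$ with $\alpha,\beta\in L^1$, and
they include all mass-convergent sums of normal currents. Second,
$W^{s,p}=B^s_{p,p}=(L^p,W^{1,p})_{s,p}$ for $0<s<1$. Third, there are properly
supported pseudodifferential operators $\BG$ of order $-1$ and $\BS$ of order
$-\infty$ with
$$
1=d\BG+\BG d+\BS .
$$
The operator $\BG$ maps $B^{s-1}_{p,p}$ to $W^{s,p}$ and measures to $W^{s,1}$
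for $0<s<1$, and $L^q$ to $W^{1,q}$ for $1<q<\infty$. It preserves flat
currents, since $\BG d\beta=\beta-\BS\beta-d\BG\beta$.
\end{note}

\section{Measurable Holonomy Maps}

A rough form cannot be integrated over every cycle, so we begin by saying what
``almost every'' cycle means.

\begin{defn}
Let $K$ be a compact polyhedron. A {\bf plan} on $K$ is a measurable map
$f:\Xi\times K\to X$ with values in a compact set, where $(\Xi,P)$ is a complete
finite measure space, such that
\begin{enumerate}
\item the maps $f_\xi=f(\xi,\cdot)$ have a common Lipschitz constant $\lambda$,
called the {\bf size};
\item $f(\cdot,t)_*P\le A\vol$ for all $t\in K$ and a constant $A$, called the
{\bf density}.
\end{enumerate}
A property holds for {\bf almost every chain} (or cycle) if, for each plan and
each integral polyhedral chain (or cycle) $c$ in $K$, it holds for $f_{\xi\#}c$
for almost every $\xi$.
\end{defn}

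The basic example is $f_v=\Theta_v\circ g$, where $g:K\to X$ is Lipschitz,
$\Theta_v(x)=r(x+v)$, and $v$ ranges over a small ball in $\BR^N$.

Let $c\subset K$ be an $i$-simplex. For a Borel $i$-form $\alpha$, Minkowski's
inequality gives
\begin{equation}\label{mink}
\Bigl\|\int_cf_\xi^*\alpha\Bigr\|_{L^p(P)}\le A^{1/p}\lambda^i\vol(c)\,\|\alpha\|_p .
\end{equation}
For a compact set $Y\subset X$ and $\delta\le\lambda$, a $(\delta/\lambda)$-net
in $c$ gives
\begin{equation}\label{miss}
P\{f_\xi(c)\text{ meets }Y\}\le CA(\lambda/\delta)^i\vol\{\dist(\cdot,Y)\le\delta\}.
\end{equation}
In particular, almost every $i$-chain misses a given smooth simplex of dimension
less than $n-i$.

\begin{lem}\label{pairing}
For a flat current $T=\alpha+d\beta$ of degree $i$, a plan $f$ and an integral
polyhedral $i$-chain $c$, set
$$
T(c)=\int_cf_\xi^*\alpha+\int_{\partial c}f_\xi^*\beta\ \in\ L^1(P).
$$
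\begin{enumerate}
\item[(a)] $T(c)$ is independent of the choice of $\alpha$ and $\beta$. It
vanishes where $f_\xi(c)$ misses $\spt T$, and $(dT)(c')=T(\partial c')$.
\item[(b)] If $c$ is a simplex, then
$\|T(c)\|_{L^1(P)}\le CA\lambda^i\vol(c)\,\BM(T)$.
\item[(c)] If $T$ is integrally flat, then $T(c)$ is integer-valued.
\item[(d)] $T=0$ if and only if $T$ vanishes on almost every chain, and $T$ is
exact if and only if it vanishes on almost every cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Near a given compact set let $T_\delta$ be the average of $\Theta_v^*T$ against
a smooth probability density on $|v|<\delta$. This is a smooth form with
$\|T_\delta\|_1\le C\,\BM(T)$, supported within $C\delta$ of $\spt T$. Moreover
$T_\delta=\alpha_\delta+d\beta_\delta$, where $\alpha_\delta\to\alpha$ and
$\beta_\delta\to\beta$ in $L^1$. By Stokes' theorem and \eqref{mink},
$T(c)=\lim\int_cf_\xi^*T_\delta$ in $L^1(P)$. This proves (a) and (b).

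For (c), first let $T$ be a simplex in a chart. For almost every $\xi$, the set
$f_\xi(\partial c)$ misses $T$ and $f_\xi(c)$ misses $\partial T$. Then
$\int_cf_\xi^*T_\delta$ is an intersection number for small $\delta$. Every
integrally flat current is locally a flat limit of integer sums of such
simplices, and $T\mapsto T(c)$ is continuous in the flat norm by (a) and (b).

If $T$ vanishes on almost every chain, averaging over the plan $\Theta_v\circ g$
shows that $T_\delta$ has integral zero over every smooth simplex $g$. Hence
$T=0$. If $T$ vanishes on almost every cycle, it follows that $dT=0$. For any
closed flat $T$ we have $T=d\BG T+\BS T$ with $\BG T$ flat, so $T$ agrees on
cycles with the smooth closed form $\BS T$. That form vanishes on almost every
cycle exactly when its periods are zero.
\end{proof}

Let $Z_k(X)$ be the group of currents $g_\#z$, where $z$ is an integral
polyhedral $k$-cycle and $g$ is Lipschitz.

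\begin{defn}
A {\bf measurable holonomy map} of degree $k$ is a homomorphism
$H:Z_k(X)\to\BR/\BZ$ such that $\xi\mapsto H(f_{\xi\#}z)$ is measurable for
every plan $f$ and cycle $z$. Two such maps are identified if they agree on
almost every cycle. The {\bf modulus} of $H$ on a compact set $L$ is
$$
\omega_p(H,\e)=\sup_f\ \bigl\|H(f_{\xi\#}\partial\Delta)\bigr\|_{L^p(P)},
$$
where $f$ runs over the plans on the standard $(k+1)$-simplex $\Delta$ with size
$\e$, density $1$ and values in $L$.

We say that $H$ is of {\bf class $(s,p)$}, and write $H\in\Hol^k_{s,p}(X)$, if
on every compact set
\begin{align*}
[H]^p=\int_0^1\frac{\omega_p(H,\e)^p}{\e^{\g}}\,\frac{d\e}\e<\infty
&\qquad(0<s<1),\\
\omega_p(H,\e)=O(\e^{k+1})&\qquad(s=1).
\end{align*}
We say that $H$ is {\bf Dini} if $\int_0^1\omega_1(H,\e)\,\e^{-k-1}d\e<\infty$ on
every compact set. The same terms apply to homomorphisms with values in $\BR$.
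\end{defn}

The modulus is nondecreasing in $\e$, and subdividing $\Delta$ shows that
$\omega_p(H,2\e)\le C\omega_p(H,\e)$. Since $\omega_1\le C\omega_p$, every map of
class $(s,p)$ is Dini. It is also of class $(s',p)$ for $0<s'<s$.

Let $b\in L^1$ be a Borel $k$-form. The cycles on which $b$ is integrable form a
subgroup containing almost every cycle. Integration of $b$ extends from this
subgroup to a homomorphism $\int b:Z_k(X)\to\BR$, and all extensions are
identified.

\begin{lem}\label{forms}
If $b\in W^{s,p}$ with $0<s<1$, then $\int b$ is of class $(s,p)$. In particular
$\omega_p(\int b,\e)^p=o(\e^\g)$.
\end{lem}

\begin{proof}
If $b=b_0+b_1$ with $b_1\in W^{1,p}$, then \eqref{mink} and Lemma
\ref{pairing}(a) give
$\omega_p(\int b,\e)\le C\e^k(\|b_0\|_p+\e\|db_1\|_p)$. Now use
$W^{s,p}=(L^p,W^{1,p})_{s,p}$.
\end{proof}

A holonomy map in the sense of [HL] extends to Lipschitz cycles by the rule
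$H(z+\partial c)=H(z)+\int_c\phi$, and it is of class $(s,p)$ for all $s$ and
$p$. Its values on almost every cycle determine it, because $H(\Theta_{v\#}z)$
is continuous in $v$. Thus $\Hol^k(X)\subset\Hol^k_{s,p}(X)$.

\medskip
\noindent{\bf Low Degree Cases:}

\smallskip
{\bf Degree 0.} Here $H$ is a measurable map $X\to\BR/\BZ$. Translations in a
chart bound the usual $L^p$ modulus of continuity by $\omega_p$. The proof of
Lemma \ref{forms}, applied to $e^{2\pi iH}$, gives the reverse bound. So
$\Hol^0_{s,p}(X)=W^{s,p}(X,S^1)$, with $BV$ in place of $W^{1,1}$.

\smallskip
{\bf Degree 1.} Here $H$ assigns an angle to almost every loop. The Dini
condition asks that the angle around a small triangle be, on average, slightly
smaller in order than its perimeter. Class $(1,p)$ asks that it be of the order
of the area.

\section{Rough Sparks}

Fix $0<s\le1$ and $1\le p<\infty$. The curvatures will be taken from the
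following space of flat currents of degree $k+1$:
$$
\SC=\begin{cases}dW^{s,p}+\SE^{k+1}&\text{if }\g<k+1,\\
dW^{s,p}+L^q&\text{if }\g\ge k+1.\end{cases}
$$
When $s=1$ we have $q=p$ and $\SC=L^p$.

\begin{defn}
A {\bf spark of class $(s,p)$} is a current $a$ of degree $k$ with
$$
da=\phi-R\hskip50pt\text{\bf(The spark equation)}
$$
where $\phi\in\SC$ and $R$ is integrally flat. Two sparks are {\bf equivalent}
if they differ by the sum of an exact current and an integrally flat one. The
group of equivalence classes is $\HH^k_{s,p}(X)$.
\end{defn}

Suppose $a$ is any current of degree $k$ with $da$ flat. Modulo exact currents,
$a$ equals the flat current $\BG da+\BS a$, and hence a form $\alpha\in L^1$. We
set
$$
\hol(a)=\textstyle\int\alpha\pmod\BZ .
$$
By Lemma \ref{pairing} this depends only on the equivalence class of $a$, and
for a spark
\begin{equation}\label{curv}
\hol(a)(\partial c)\equiv\phi(c)\pmod \BZ\qquad\text{for almost every }c.
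\end{equation}

When $\phi$ is smooth, $\hol$ is the isomorphism of [HL]. Indeed, the class then
contains a spark for which $R$ is a smooth polyhedral cycle and $a$ is smooth
off $\spt R$. Almost every cycle misses $\spt R$, and on such cycles the
classical holonomy is the integral of $a$ ([HLZ, \S4], [HL, Remark 9.8]).

\begin{prop}\label{easy}
If $\g\ne k+1$ and $a$ is a spark of class $(s,p)$, then
$\hol(a)\in\Hol^k_{s,p}(X)$.
\end{prop}

\begin{proof}
We use \eqref{curv}. For $s=1$ the assertion follows from \eqref{mink}. Let
$s<1$ and $\phi=db+\psi$. Lemma \ref{forms} handles $db$, and \eqref{mink}
handles a smooth $\psi$. There remains $\psi\in L^q$ with $1<q<p$.

Put $\Lambda=\e^{-k-1}$ and split $\psi=\psi'+\psi''$ according as
$|\psi|\le\Lambda$ or $|\psi|>\Lambda$. The $p$th power of the distance from
$\psi(c)$ to $\BZ$ is at most $C|\psi'(c)|^p+C|\psi''(c)|$. By \eqref{mink}, the
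contribution of $\psi$ to $\omega_p^p$ is therefore at most
$$
C\int\min\bigl\{(|\psi|/\Lambda)^p,\ |\psi|/\Lambda\bigr\}\,d\vol .
$$
Multiply by $\e^{-\g}=\Lambda^q$ and integrate against $d\Lambda/\Lambda$. Since
$1<q<p$, the result is at most $C\|\psi\|_q^q$.
\end{proof}

The next lemma takes the place of Axiom (B) of [HL].

\begin{lem}\label{axiomB}
Suppose $\g\ge k+1$. If $\phi\in\SC$ is integer-valued on almost every chain,
then $\phi=0$.
\end{lem}

\begin{proof}
Write $\phi=db+\psi'+\psi''$ with $\psi'$ bounded and $\|\psi''\|_1$ as small as
we please, taking $b=0$ if $s=1$. Given a plan on $\Delta$, cut $\Delta$ into
$l^{k+1}$ simplices $c$ of bounded shape and diameter at most $C/l$. For large
$l$ we have $|\psi'(c)|\le\frac14$. If the integer $\phi(c)$ is not zero, then
one of $|db(c)|$ and $|\psi''(c)|$ is at least $\frac38|\phi(c)|$. Hence
$$
|\phi(c)|\le C|db(c)|^p+C|\psi''(c)| .
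$$
Summing over $c$ and using Lemma \ref{forms}, we get
$\|\phi(\Delta)\|_{L^1(P)}\le l^{k+1}o(l^{-\g})+C\|\psi''\|_1$. So
$\phi(\Delta)=0$, and Lemma \ref{pairing}(d) applies.
\end{proof}

Thus for $\g\ge k+1$ the holonomy of a spark determines its {\bf curvature}
$\phi$. The curvature need not be closed. We call $d\phi=dR$ the {\bf monopole
current}.

\section{Dyadic Cochains}

Take a smooth triangulation of $X$ and cut each $n$-simplex into $n+1$ cubes.
Let $\SQ_j$ be the set of $n$-cubes in the $j$th dyadic subdivision, and let
$\SQ$ be the union of the $\SQ_j$. The {\sl star} of $Q\in\SQ_j$ is the union of
the cubes of $\SQ_j$ that meet $Q$. It contains the $C^{-1}2^{-j}$-neighborhood
of $Q$.

A tuple of cubes is {\bf $j$-close} if its entries belong to
$\SQ_j\cup\SQ_{j+1}$ and their stars have a common point. It is {\bf close} if it
is $j$-close for some $j$. The close tuples generate a chain complex, and each
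cube occurs in boundedly many close tuples of a given length.

We take the triangulation so fine that, for any close tuple, $r$ is defined on
the convex hull of its stars, and on that hull
\begin{equation}\label{fine}
|Dr\,(x-x')-(x-x')|\le\tfrac12|x-x'|\qquad\text{for all $x,x'$ in the stars.}
\end{equation}

We need two partitions of unity indexed by $\SQ_j$. Assign each open cell of the
$j$th subdivision, of any dimension, to one $n$-cube that contains it. Let
$\chi_Q$ be the indicator function of the union of the cells assigned to $Q$.
Multiplication by $\chi_Q$ takes cubical chains of level $j$ or $j+1$ to cubical
chains of the same level. Let $\rho_Q$ be a smooth partition of unity with
$\rho_Q$ supported in the star of $Q$ and $|\nabla^l\rho_Q|\le C_l2^{jl}$.

An {\sl $i$-cochain} is a real function $u$ on $\SQ^{i+1}$. With the usual
coboundary $\delta$ and the notation $u_Q=u(Q,\cdot)$, we have
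\begin{equation}\label{cone}
(\delta u)_Q=u-\delta u_Q ,
\end{equation}
where for $i=0$ the last term is the constant cochain $u(Q)$. Define a map $I_j$
from $i$-cochains to currents of degree $i$ by
$$
I_ju=\sum_{Q\in\SQ_j}u(Q)\chi_Q\quad(i=0),\qquad
I_ju=\sum_{Q\in\SQ_j}\chi_Q\,d(I_ju_Q)\quad(i>0).
$$
Define $E_j$ in the same way with $\rho_Q$ in place of $\chi_Q$.

\begin{lem}\label{chain}
The maps $I_j$ and $E_j$ are chain maps. There are operators $D_j$, $D_j'$ and
$D_j''$, lowering degree by one, with
\begin{align*}
I_{j+1}-I_j&=dD_j+D_j\delta,\\
E_{j+1}-E_j&=dD'_j+D'_j\delta,\\
I_j-E_j&=dD''_j+D''_j\delta .
\end{align*}
Each of these five operators has the form $u\mapsto\sum_\s u(\s)T_\s$. The sum
is over $j$-close tuples $\s$, and $T_\s$ is supported in the star of every
entry of $\s$. If $T_\s$ has degree $i$, then
$$
\BM(T_\s)+2^{-j}\BM(dT_\s)\le C2^{-j(n-i)} .
$$
For $I_j$ and $D_j$, the $T_\s$ are cubical chains of level $j+1$ with bounded
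integer coefficients. For $E_j$ and $D_j'$, they are smooth forms with
$|\nabla^lT_\s|\le C_l2^{j(i+l)}$.
\end{lem}

\begin{proof}
By \eqref{cone},
$I_j\delta u=dI_ju-\sum\chi_Q\,dI_j\delta u_Q$. The last sum vanishes. In
degree $0$ this is because $I_j1=1$, and in higher degree because
$I_j\delta u_Q=dI_ju_Q$ by induction. The same holds for $E_j$.

Let $\Phi$ be one of the three differences. It is a chain map with $\Phi1=0$.
Take $\theta=\chi$ for the first difference and $\theta=\rho$ for the others.
Set $D=0$ in degree $0$, and otherwise
$$
Du=\sum_{Q\in\SQ_j}\theta_Q\,(\Phi-dD)u_Q .
$$
By \eqref{cone},
$D\delta u=(\Phi-dD)u-\sum\theta_Q(\Phi-dD)\delta u_Q$. In degree $0$ the last
sum vanishes since $\Phi1=0$. In higher degree, induction gives
$(\Phi-dD)\delta u_Q=d(\Phi-D\delta)u_Q=ddDu_Q=0$. So $\Phi=dD+D\delta$.

The remaining assertions follow by induction from the defining formulas. Each
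new entry $Q$ of $\s$ comes with a factor $\chi_Q$ or $\rho_Q$, which gives the
supports. Cubical chains with bounded integer coefficients are preserved by $d$
and by $\chi_Q$. Finally,
$\BM(d(\rho_QT))\le C2^j\BM(T)+\BM(dT)$, and each derivative of $\rho_Q$ costs a
factor $C2^j$.
\end{proof}

\section{From Holonomy Maps to Sparks}

\begin{thm}\label{dini}
Every Dini holonomy map $H$ has the form $\hol(U)$, where $U$ is a flat current
of locally finite mass. Consequently there is a form $\alpha\in L^1$ with
$H(z)\equiv\int_z\alpha\pmod\BZ$ for almost every cycle $z$.
\end{thm}

\begin{proof}
{\bf Sampling.} For points $y_0,\dots,y_i$ in the cubes of a close tuple, let
$[y_0,\dots,y_i]$ be the image under $r$ of the affine simplex they span. As a
current it vanishes if a point is repeated. Let $F(y_0,\dots,y_{k+1})$ be the
representative in $(-\frac12,\frac12]$ of $H(\partial[y_0,\dots,y_{k+1}])$.

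Choose points $y_Q\in Q$, for $Q\in\SQ$, independently and uniformly at random.
For a close tuple $\s=(Q_0,\dots,Q_{k+1})$ put
\begin{align*}
u(\s)&=F(y_{Q_0},\dots,y_{Q_{k+1}}),\\
g_\s&=|u(\s)|+\sum_{l=0}^{k}\BE_x\,
|F(x_0,\dots,x_l,y_{Q_{l+1}},\dots,y_{Q_{k+1}})| ,
\end{align*}
where the $x_i\in Q_i$ are new independent uniform points. Set
$$
e_j(p)=\Bigl(2^{-jn}\sum_{\s\ j\text{-close}}g_\s^{\,p}\Bigr)^{1/p}.
$$

Consider a point of $[x_0,\dots,x_{k+1}]$ with fixed barycentric coordinates. One
coordinate is at least $1/(k+2)$. By \eqref{fine}, the point is a uniformly
bi-Lipschitz function of the corresponding vertex. So for independent uniform
vertices its law has density at most $C2^{jn}$, and it is supported in a ball of
radius $C2^{-j}$. Giving each $j$-close tuple the weight $2^{-jn}$, we obtain a
plan of size $C2^{-j}$ and density $C$. Terms with a repeated sample point
vanish, so Jensen's inequality gives
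\begin{equation}\label{mean}
\BE\,e_j(p)^p\le C\,\omega_p(H,C2^{-j})^p .
\end{equation}
Hence almost every choice of the $y_Q$ satisfies
\begin{equation}\label{sum1}
\sum_j2^{jk}e_j(1)<\infty .
\end{equation}
We fix such a choice. Replacing cubes by their sample points, we associate a
current $[c]$ to each chain $c$ of close tuples.

\medskip\noindent
{\bf The current.} The map $c\mapsto H([c])$ is a homomorphism on the integral
$k$-cycles of close tuples. Extend it to all $k$-chains, and lift the extension
to a real cochain $h$. On close tuples $\delta h=u+\nu$, where $\nu$ is
integer-valued. Values on other tuples will play no part. Put
$$
U_j=I_0h+\sum_{i<j}D_iu .
$$
By Lemma \ref{chain}, $\BM(D_iu)\le C2^{ik}e_i(1)$. So by \eqref{sum1}, $U_j$
converges in mass to a flat current $U$. Moreover
$I_{i+1}h-I_ih=dD_ih+D_iu+D_i\nu$, and $D_i\nu$ is an integral chain. Lemma
\ref{pairing} then gives
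\begin{equation}\label{tele}
(I_jh)(z)\equiv U_j(z)\pmod\BZ\qquad\text{for almost every cycle }z.
\end{equation}

Now fix a plan $f$ and a cycle $z$. Since $U_j(z)\to U(z)$ in $L^1(P)$, it
remains to show that $(I_jh)(z)\to H(f_{\xi\#}z)$ in $L^1(P)$, modulo $\BZ$.

Subdivide $z$ into $O(2^{jk})$ simplices $\tau$ of bounded shape and diameter at
most $c2^{-j}$, and order the vertices. For a vertex $w$, let $Q(w)\in\SQ_j$ be
the cube with $\chi_{Q(w)}(f_\xi(w))=1$. We take $c$ so small that $f_\xi(\tau)$
lies in the star of $Q(w)$ for each vertex $w$ of $\tau$. Given $\xi$, choose
points $x_w\in Q(w)$ independently and uniformly. They define a chain map
$x(w_0,\dots,w_i)=(x_{w_0},\dots,x_{w_i})$ and a cycle $[xz]$. We compare both
sides with $H([xz])$.

\medskip\noindent
{\bf First comparison.} Extend $w\mapsto x_w$ affinely over each $\tau$, and
consider the homotopy
$$
(t,\vartheta)\longmapsto r\bigl((1-\vartheta)f_\xi(t)+\vartheta\,x(t)\bigr),
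\qquad0\le\vartheta\le1,
$$
from $f_{\xi\#}z$ to $[xz]$. Fix $t$ and $\vartheta>0$. Given $\xi$, the image
point lies within $C\vartheta2^{-j}$ of $f_\xi(t)$. By \eqref{fine}, applied to
the vertex with the largest barycentric coordinate, its conditional law has
density at most $C(\vartheta2^{-j})^{-n}$. Integrating over $\xi$ shows that its
law has bounded density. Cutting the prisms $\tau\times[0,1]$ into simplices, we
therefore obtain $O(2^{jk})$ plans of size $C2^{-j}$ and density $C$. Hence
\begin{equation}\label{first}
\int\BE_x\bigl|H(f_{\xi\#}z)-H([xz])\bigr|\,dP\le C2^{jk}\omega_1(H,C2^{-j}).
\end{equation}

\medskip\noindent
{\bf Second comparison.} Let $T_\s$ be the currents of Lemma \ref{chain} that
make up $I_j$. For an $i$-simplex $\tau'$ of the subdivision put
$$
\Pi\tau'=\sum_\s T_\s(\tau')\,\s ,
$$
summed over $(i+1)$-tuples. By Lemmas \ref{pairing} and \ref{chain}, for almost
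every $\xi$ this is an augmentation-preserving chain map with integer
coefficients. Consequently $H([\Pi z])\equiv h(\Pi z)=(I_jh)(z)$.

With $*$ denoting concatenation of tuples, set
$$
J(w_0,\dots,w_i)=\sum_{l=0}^i(-1)^l\,(x_{w_0},\dots,x_{w_l})*\Pi(w_l,\dots,w_i).
$$
The usual prism computation gives $\partial J+J\partial=\Pi-x$. Therefore
$$
H([\Pi z])-H([xz])=H(\partial[Jz]).
$$
Each term of $Jz$ is a bounded multiple of
$T_\s(\tau')\,(x_{w_0},\dots,x_{w_l})*\s$, with $\tau'=(w_l,\dots,w_k)$. If the
term is not zero, then $f_\xi(\tau')$ meets $\spt T_\s$, and so the tuple
$(Q(w_0),\dots,Q(w_l))*\s$ is $j$-close. The mean over $x$ of $|F|$ on this
simplex is thus at most $g^*_\s$, the sum of $g_{\s'}$ over all $j$-close tuples
$\s'$ ending in $\s$. The number $g^*_\s$ does not depend on $\xi$. By Lemmas
\ref{pairing}(b) and \ref{chain}, $\int|T_\s(\tau')|\,dP\le C2^{-jn}$. Summing
over $\s$ and over the $O(2^{jk})$ simplices, we find
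\begin{equation}\label{second}
\int\BE_x\bigl|H([\Pi z])-H([xz])\bigr|\,dP\le C2^{jk}e_j(1).
\end{equation}
The right sides of \eqref{first} and \eqref{second} tend to zero, which
completes the proof.
\end{proof}

The same construction gives uniqueness.

\begin{prop}\label{unique}
Suppose $da=db+\mu-R$, where $b\in W^{t,1}$ for some $0<t<1$, $\mu$ is flat of
locally finite mass, and $R$ is integrally flat. If $\hol(a)=0$, then $a$ is
equivalent to zero.
\end{prop}

\begin{proof}
After adding a rectifiable current to $a$, we may assume that $R$ is
rectifiable. Modulo exact currents $a$ equals $b+\BG(\mu-R)+\BS(a-b)$, so we may
assume $a\in W^{t,1}$. By Lemma \ref{forms}, the real-valued map $H=\int a$ is
Dini. By hypothesis it takes integer values on almost every cycle.

Repeat the preceding proof, letting $F$ be the real number
$H(\partial[y_0,\dots,y_{k+1}])$. There are countably many integral cycles $c$
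of close tuples, and each $[c]$ moves in a plan as the $y_Q$ vary. So we may
choose the $y_Q$ with every $H([c])$ an integer. The cycles form a direct
summand of the chains, and we may therefore take $h$ integer-valued. Now
$u=\delta h$, and the congruences in the proof become equalities. The current $U$
is a mass-convergent sum of integral chains, hence rectifiable, and $U(z)=a(z)$
for almost every cycle. By Lemma \ref{pairing}(d), $a-U$ is exact.
\end{proof}

\begin{thm}\label{main}
Let $0<s\le1$, $1\le p<\infty$ and $(s,p)\ne(1,1)$. Every
$H\in\Hol^k_{s,p}(X)$ is the holonomy of exactly one class in $\HH^k_{s,p}(X)$.
If $\g\ne k+1$, holonomy is an isomorphism
$$
\HH^k_{s,p}(X)\ \cong\ \Hol^k_{s,p}(X).
$$
If $\g<k+1$, every class contains a form in $W^{s,p}$.
\end{thm}

\begin{proof}
Since $W^{s,p}\subset W^{t,1}$ for $t<s$, Proposition \ref{unique} shows that
holonomy is one-to-one. In view of Proposition \ref{easy}, it remains to show
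that the current $U$ of Theorem \ref{dini} is a spark of the stated kind.

Write $e_j=e_j(p)$. If $s<1$, then by \eqref{mean} we may choose the sample
points so that
\begin{equation}\label{sump}
\sum_j2^{j\g}e_j^{\,p}<\infty ,
\end{equation}
that is, $(2^{j(k+s)}e_j)\in\ell^p$.

\medskip\noindent
{\bf The case $\g<k+1$.} Here $s<1$. Work in a chart, with a cutoff function
$\zeta$ and a standard mollifier $\eta_\e$, and put $T_j=\zeta\,dD_ju$. For
$\e\ge2^{-j}$, integration by parts bounds $|T_j*\eta_\e|(x)$ by $C\e^{-n-1}$
times the mass of $D_ju$ in $B(x,\e)$. Lemma \ref{chain} and Jensen's inequality
then give
$$
\|T_j*\eta_\e\|_p\le C\e^{-1}2^{jk}e_j .
$$
For $\e\le2^{-j}$ we use that $dD_ju$ is a cubical chain of codimension $k+1$.
Thus $|T_j*\eta_\e|$ is at most $C\e^{-k-1}$ times the largest nearby $|u(\s)|$,
and it is supported on a fraction $C(2^j\e)^{k+1}$ of each cube. So
$$
\|T_j*\eta_\e\|_p\le C\e^{-k-1}(2^j\e)^{(k+1)/p}e_j .
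$$
Together these say that
$$
\e^{1-s}\|T_j*\eta_\e\|_p\le C\,2^{j(k+s)}e_j\,
\min\bigl\{(2^j\e)^{-s},\ (2^j\e)^{(k+1-\g)/p}\bigr\}.
$$
The single term $dI_0h$ is estimated in the same way. Sum over $j$, put
$\e=2^{-l}$, and apply Young's inequality for sequences. By \eqref{sump}, the
numbers $2^{l(s-1)}\|(\zeta\,dU)*\eta_{2^{-l}}\|_p$ form an $\ell^p$ sequence.
Since the Fourier transform of $\eta$ does not vanish near $0$, this gives
$dU\in B^{s-1}_{p,p}$. Hence $U$ is equivalent to $\BG dU+\BS U\in W^{s,p}$.

\medskip\noindent
{\bf The case $\g\ge k+1$, $s<1$.} On close tuples the cochain
$m=\delta u=-\delta\nu$ is bounded and integer-valued. If $m(\s)\ne0$, then
$|u|\ge1/(k+3)$ on some face of $\s$. So the number $N_j$ of $j$-close tuples
with $m\ne0$ satisfies
\begin{equation}\label{count}
N_j\le C2^{jn}e_j^{\,p}.
\end{equation}
Lemma \ref{chain} gives the three identities
\begin{align}
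dU_j&=I_ju-R_j,&R_j&=\sum_{i<j}D_im-I_0\nu,\label{hard}\\
E_ju&=db_j+\psi_j,&b_j&=\sum_{i<j}D_i'u,\quad\psi_j=E_0u+\sum_{i<j}D_i'm,\notag\\
I_ju-E_ju&=dD_j''u+D_j''m .\notag
\end{align}
We let $j\to\infty$ in each term.

By \eqref{count}, both $D_jm$ and $D''_jm$ have mass at most
$C2^{j(k+1)}e_j^{\,p}$. This is summable because $\g\ge k+1$. So $R_j$ converges
in mass to a rectifiable current $R$. Also $\BM(D_j''u)\le C2^{jk}e_j(1)\to0$,
and therefore $I_ju-E_ju\to0$.

Next, $\|D_j'u\|_p+2^{-j}\|\nabla D_j'u\|_p\le C2^{jk}e_j$. By \eqref{sump} and
interpolation, $b_j$ converges to a form $b\in W^{s,p}$.

Finally, $|D_j'm|\le C2^{j(k+1)}1_{Y_j}$ for a set $Y_j$ of volume at most
$Ce_j^{\,p}$. A sum of distinct powers of $2$ is at most twice its largest term,
and $(k+1)q=\g$. Hence
\begin{equation}\label{Lq}
\int\Bigl(\sum_j|D_j'm|\Bigr)^q\le C\sum_j2^{j\g}\vol(Y_j)
\le C\sum_j2^{j\g}e_j^{\,p}.
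\end{equation}
So $\psi_j$ converges to a form $\psi\in L^q$. In the limit we have the spark
equation
\begin{equation}\label{limit}
dU=db+\psi-R .
\end{equation}

\medskip\noindent
{\bf The case $s=1$, $p>1$.} Choose $s'<1$ with $(k+s')p>k+1$. The previous case
gives $dU=\phi-R$, where $\phi=\lim E_ju$ as currents. By \eqref{mean} and
Fatou's lemma we may also assume that $\liminf2^{j(k+1)}e_j<\infty$. Since
$\|E_ju\|_p\le C2^{j(k+1)}e_j$ and $p>1$, it follows that $\phi\in L^p$.
\end{proof}

\section{Rough Grundles}

Recall from [HL, \S5] that a grundle of degree $k$ consists of \v Cech data on a
good covering $\{O_\alpha\}$. Its top components are the connection forms
$A_\alpha$, of degree $k$, and its holonomy on a cycle in $O_\alpha$ is the
integral of $A_\alpha$. Let $\SA$ be either $W^{s,p}$ or, if $q\ge1$, the space
$W^{s,p}+W^{1,q}$.

\begin{defn}
An {\bf $\SA$-grundle} is obtained from a smooth grundle by adding a global
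$k$-form $b\in\SA$ to each $A_\alpha$. (In degree $0$ one multiplies by
$e^{2\pi ib}$.) Its holonomy is that of the smooth grundle plus $\int b$.
{\bf Gauge equivalence} is generated by smooth gauge equivalence and the
addition of exact forms in $\SA$.
\end{defn}

A partition of unity shows that this is the same as allowing $A_\alpha\in\SA$ in
the grundle equations. The non-existence statements below do not depend on the
regularity of the other components. The maps that we exhibit are not even
locally the holonomy of a form in $\SA$.

\begin{thm}\label{grundles}\

\begin{enumerate}
\item[(i)] Let $s<1$. Every element of $\Hol^k_{s,p}(X)$ is the holonomy of a
$W^{s,p}$-grundle if and only if $\g<k+1$ or $\g\ge n$.
\item[(ii)] Let $s\le1$, $\g\ge k+1$ and $n\ge k+2$. Every element of
$\Hol^k_{s,p}(X)$ is the holonomy of a $(W^{s,p}+W^{1,q})$-grundle if and only
if $\g\ge k+2$.
\end{enumerate}
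For $\g\ge n$ in {\rm(i)}, and for $\g\ge k+2$ in {\rm(ii)}, there are
isomorphisms
$$
\{\SA\text{-grundles}\}/\text{gauge equivalence}\ \cong\ \HH^k_{s,p}(X)\
\cong\ \Hol^k_{s,p}(X),
$$
except that the middle group is omitted when $\g=n=k+1$.
\end{thm}

\begin{proof}
{\bf Existence.} For $\g<k+1$ apply the last assertion of Theorem \ref{main}. In
the other cases it suffices to find $b'\in\SA$ such that $U-b'$ has smooth
curvature, since $U-b'$ then corresponds to a smooth grundle by [HL].

Suppose $s<1$ and $\g\ge n$. By \eqref{sump} and \eqref{count}, $N_j\to0$. So on
each compact set $N_j=0$ for large $j$. The form $\psi$ in \eqref{limit} is then
smooth, and we take $b'=b$.

Suppose $s<1$ and $\g\ge k+2$. By \eqref{hard}, $dR_j=I_jm$, which has mass at
most $C2^{j(k+2)}e_j^{\,p}\to0$. Hence $d\psi=dR=0$ and
$\psi=d\BG\psi+\BS\psi$. Since $q>1$, we may take $b'=b+\BG\psi$.

Suppose $s=1$ and $\g\ge k+2$. By Theorem \ref{main}, $H$ has curvature
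$\phi\in L^p$. Define $p'$ by $(k+\frac12)p'=\g$. The pair $(\frac12,p')$ has
$q=p$, so $H$ is of class $(\frac12,p')$ by Proposition \ref{easy}. The previous
paragraph and Lemma \ref{axiomB} give $d\phi=0$, and we take $b'=\BG\phi$.

\medskip\noindent
{\bf Isomorphism.} In the stated ranges the holonomy of an $\SA$-grundle is of
class $(s,p)$, by Lemma \ref{forms} and Proposition \ref{easy}. Suppose it
vanishes, and let $\phi_0$ be the curvature of the smooth part. Lemma
\ref{axiomB} gives $\phi_0+db=0$. So $b$ differs from the smooth form
$\BG db+\BS b$ by an exact form. The grundle is thus gauge equivalent to a smooth
one with zero holonomy, which is trivial by [HL]. The middle group is supplied
by Theorem \ref{main}.

\medskip\noindent
{\bf Non-existence.} Example \ref{monopole} covers $k+1\le\g<k+2\le n$, and
Example \ref{large} covers $k+2\le\g<n$ in (i).
\end{proof}

\begin{rem}
In the ranges where grundles and holonomy maps are isomorphic, set
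\begin{align*}
E^i&=\{\alpha\in\SA:d\alpha\in\SA\}\quad(i<k),& E^k&=\SA,\\
E^{k+1}&=d\SA+\SE^{k+1},& E^i&=\SE^i\quad(i>k+1).
\end{align*}
This complex is preserved by $\BG$, so it computes real cohomology. By Lemma
\ref{axiomB} it contains no nonzero integrally flat current of positive degree.
(In degrees other than $k+1$, use the lemma with $s=p=1$.) Together with all
currents and the integrally flat currents it is therefore a spark complex in the
sense of [HL, \S1]. Its group of spark classes of degree $k$ is
$\Hol^k_{s,p}(X)$. So this group lies at the center of the grid of
[HL, Proposition 1.3]. In particular each $H$ has a divisor class
$\delta_2(H)\in H^{k+1}(X,\BZ)$.
\end{rem}

\section{Curvature of Finite Mass}

When $s=p=1$, the series defining $R$ need not converge in mass. We use instead
the following theorem from [NIF], which answers a question raised in [Y].

\begin{filling}
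There is a constant $C=C(N)$ with the following property. If an integral
boundary in $\BR^N$ bounds a normal current $Y$, then it bounds an integral
current of mass at most $C\,\BM(Y)$.
\end{filling}

\begin{thm}
Let $X$ be compact. A measurable holonomy map is of class $(1,1)$ if and only if
it equals $\hol(a)$ for a form $a\in L^1$ with $\BM(da)<\infty$. Such a form is
unique up to spark equivalence.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma \ref{pairing}(b), and uniqueness from Proposition
\ref{unique}. Let $H$ be of class $(1,1)$. By \eqref{mean} and Fatou's lemma, we
may assume that $\BM(I_ju)\le C$ along a subsequence. We keep to this
subsequence, and $C$ is independent of $j$. Identity \eqref{hard} still holds,
so $R_j-I_ju$ is exact.

We claim that $\BM(R_j-dS_j)\le C$ for some integral current $S_j$. Since
$\partial R_j=\partial I_ju$, the Filling Theorem provides an integral current in
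$\BR^N$ of mass at most $C$ with this boundary. (If $R_j$ has dimension $0$, take
the zero current.) Cut it off at a distance from $X$ where the slice has bounded
mass, and apply $r$. This yields an integral current $R'$ in $X$ with
$\BM(R')+\BM(\partial(R_j-R'))\le C$. By the deformation theorem [F, 4.2.9],
$$
R_j-R'=Z+R''+\partial S
$$
with all terms integral, $Z$ a cubical chain of level $0$, and
$\BM(\partial Z)+\BM(R'')\le C$. Only finitely many boundaries $\partial Z$ can
occur. After moving a bounded chain from $Z$ to $R''$, we may therefore assume
that $Z$ is a cycle. Its periods are bounded, because $R_j$ and $I_ju$ agree on
closed forms. So $Z$ lies in one of finitely many integral homology classes, and
the claim follows.

Now $d(U_j+S_j)$ has bounded mass. Take $\BG$ and $\BS$ from Hodge theory, so
that $\BS$ is the harmonic projection. Let $a_j$ be the sum of $\BG d(U_j+S_j)$
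and $\BS(U_j+S_j)$, the latter reduced to a bounded set modulo the harmonic forms
with integral periods. Then $\hol(a_j)=\hol(U_j)$, $\BM(da_j)\le C$, and $a_j$
is bounded in $W^{1/2,1}$. A subsequence converges in $L^1$ to a form $a$ with
$\BM(da)\le C$ and $\hol(a)=\hol(U)=H$.
\end{proof}

\section{Applications and Examples}

The examples below account for each threshold in the preceding sections. We end
with an application.

\begin{ex}[{\bf The Dini condition is optimal}]
{\sl Let $1\le k<n$, and let $\beta:[0,1]\to[0,1]$ be concave and nondecreasing
with $\int_0^1\beta(\e)\,d\e/\e=\infty$. Then there is a measurable holonomy map
with $\omega_1(H,\e)=O(\e^k\beta(\e))$ that is not the holonomy of any form in
$L^1$.}

Put $\beta_j=\beta(2^{-j})$ and $\alpha_j=\beta_j-\frac12\beta_{j-1}$. By
concavity $0\le\alpha_j\le\beta_j$. Also $\sum\alpha_j=\infty$, while
$\sum_{j\le J}2^j\alpha_j\le2^J\beta_J$ because the sum telescopes. Let
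$\ell_j=(2^{-jk}\beta_j)^{1/n}$. These numbers decay geometrically since
$k\ge1$, and $2^{-j}\le C\ell_j$ since $k<n$.

For each large $j$, pack $\lfloor2^{j(n-k)}\alpha_j\rfloor$ disjoint open cubes of
side $2^{-j}$ into a box of side $2\ell_j$. Line up the boxes in a chart so that
those with $j\ge J$ lie in the ball $B_J=B(0,C\ell_J)$. Fix a smooth $k$-form
$\zeta$, compactly supported in the open unit cube, with $d\zeta\ne0$. Let $a$ be
the sum of its pullbacks to all the small cubes. This form is smooth away from
$0$, and almost every cycle misses $0$. So $a$ defines a measurable holonomy map
$H$.

Consider a plan of size $\e=2^{-J}$ and density $1$. The simplices that meet
$B_J$ have measure at most $C\ell_J^n=C\e^k\beta_J$. Outside $B_J$ we have
$\int|da|\le C\sum_{j<J}2^j\alpha_j$. By \eqref{mink}, the other simplices
contribute at most $C\e^{k+1}2^J\beta_J$. Thus
$\omega_1(H,\e)\le C\e^k\beta(\e)$.

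Since $d\zeta\neq0$, there is an open set of translates of a small cycle on which
$\int\zeta$ stays a fixed distance from $\BZ$. Suppose $H=\hol(a')$. Averaging
over the rescaled translates shows that $\int|a'|\ge C^{-1}2^{-j(n-k)}$ on each
small cube of side $2^{-j}$. Summing over the cubes gives
$\int|a'|\ge C^{-1}\sum_j(\alpha_j-2^{-j(n-k)})=\infty$.
\end{ex}

\begin{ex}[{\bf Monopoles}]\label{monopole}
Let $k+1\le\g<k+2\le n$. Let $R$ be a smoothly embedded closed disc of
codimension $k+1$, and put $a=-\BG R$. Then $da=\phi-R$ with
$\phi=\BG dR+\BS R$. The kernel of $\BG$ is $O(|x-y|^{1-n})$, so
$|\phi|\le C\dist(\cdot,\partial R)^{-k-1}$. Hence $\phi\in L^t$ whenever
$(k+1)t<k+2$.

It follows that $H=\hol(a)$ is of class $(s,p)$. For $\g>k+1$ this is
Proposition \ref{easy}. For $\g=k+1$ and $s<1$, apply that proposition with a
slightly larger $s$. For $s=p=1$, use \eqref{mink}.

Suppose that near a point of $\partial R$ we had $H=\hol(A)$ with
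$A\in W^{s,p}+W^{1,q}$. Lemma \ref{axiomB} would give $\phi=dA$ there. This is
impossible, since $d\phi=dR\ne0$.
\end{ex}

\begin{ex}[{\bf Large connection forms}]\label{large}
Let $s<1$ and $k+1<\g<n$. Since
$$
\Bigl(\frac nq-1\Bigr)-\Bigl(\frac np-s\Bigr)=(1-s)\Bigl(\frac n\g-1\Bigr)>0,
$$
we can choose $t$ with $0<n/p-s<t<n/q-1$. In a chart, let $a$ be the form
$|x|^{-t}dx_1\wedge\dots\wedge dx_k$ times a cutoff function equal to $1$ near
$0$. Then $a\in W^{1,q}$, so $H=\hol(a)$ is of class $(s,p)$ by Proposition
\ref{easy}.

Suppose $H=\hol(A)$ near $0$ with $A\in W^{s,p}$. Then $dA=da$ by Lemma
\ref{axiomB}, and $A\in L^{p^*}$ with $n/p^*=n/p-s$ by the Sobolev embedding.
Take a test form $\zeta$ supported near $0$ with $\int da\wedge\zeta\ne0$, and
replace its coefficients $\zeta_I(x)$ by $\zeta_I(x/\e)$. By homogeneity, the
pairing with $da$ is a nonzero constant times $\e^{n-t-1}$. By H\"older's
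inequality, the pairing with $dA$ is $O(\e^{n-n/p^*-1})$. This contradicts
$t>n/p^*$. For $k=0$ this is the example of [BBM$_1$].
\end{ex}

\begin{ex}[{\bf The critical line}]
{\sl Let $\g=k+1$, $s<1$ and $n\ge k+2$. There is a form $a$ with $a,da\in L^1$
such that $\hol(a)$ is of class $(s,p)$ and $\hol(a/2)$ is not.} In particular,
no vector subspace of $\SC$ yields exactly $\Hol^k_{s,p}(X)$. The construction
follows the failure of square roots for $sp=1$ in [MV].

In a chart choose disjoint balls $B_i$ of radius $3t_i$, with $t_i=c2^{-i}$,
converging to a point. Let $Y_i$ be a concentric flat $(n-k)$-disc of radius
$t_i$, and let $a_i=Y_i*\eta_{\delta_i}$ with $\delta_i\ll t_i$. Put
$v_i=t_i^{n-k-1}$. Then $|da_i|\le C\delta_i^{-k-1}$, and $da_i$ is supported in
a tube about $\partial Y_i$ of volume at most $Cv_i\delta_i^{k+1}$. The holonomy
of $a_i$ vanishes on boundaries that miss the tube. Using \eqref{mink} for
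$\e\le\delta_i$ and \eqref{miss} for $\e\ge\delta_i$, we get
$$
\e^{-k-1}\omega_p(\hol(a_i),\e)^p\le Cv_i
\min\bigl\{(\e/\delta_i)^{(k+1)(p-1)},\ \delta_i/\e\bigr\}.
$$
Here $p>1$, so $[\hol(a_i)]^p\le Cv_i$ whatever the value of $\delta_i$. The form
$a=\sum a_i$ therefore has $a,da\in L^1$ and
$[\hol(a)]\le C\sum v_i^{1/p}<\infty$.

Now let $C\delta_i\le\e\le t_i/C$, and translate a simplex of size $\e$ normal to
$\partial Y_i$ at some point. For a set of translates of measure at least
$C^{-1}v_i\e^{k+1}$, the simplex lies in $B_i$, crosses $\partial Y_i$ once, and
has its boundary outside the tube. On these boundaries $\hol(a/2)=\frac12$. Hence
$[\hol(a/2)]^p\ge C^{-1}v_i\log(t_i/C^2\delta_i)$ for every $i$. This is
unbounded if $\delta_i\to0$ fast enough.
\end{ex}

\medskip\noindent
{\bf A bound for the divisor class.} {\sl Let $X$ be compact, $s<1$ and
$\g\ge\min\{k+2,n\}$. For any norm on $H^{k+1}(X,\BR)$, the real divisor class of
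$H\in\Hol^k_{s,p}(X)$ satisfies
$$
|\delta_2(H)|\le C\,[H]^{(k+1)/(k+s)},
$$
with $C$ independent of $H$.}

Indeed, by \eqref{mean} the sample points can be chosen with
$\sum2^{j\g}e_j^{\,p}\le C[H]^p$. By \eqref{limit} the class is represented by the
closed form $\psi$, and \eqref{Lq} gives $\|\psi\|_q\le C([H]+[H]^{p/q})$. The
class lies in a lattice. So if it is not zero, then $[H]\ge C^{-1}$ and the first
term is absorbed by the second. Finally, $p/q=(k+1)/(k+s)$.

For maps of the circle this is the degree estimate of [BBM$_2$]. In degree $1$ it
bounds the real Chern class of a line bundle by a fractional norm of its
holonomy.

\begin{thebibliography}{BBM$_2$}

\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\sl Calculus and heat
flow in metric measure spaces and applications to spaces with Ricci bounds from
below}, Invent. Math. {\bf195} (2014).

\bibitem[BZ]{BZ} F. Bethuel and X. Zheng, {\sl Density of smooth functions
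between two manifolds in Sobolev spaces}, J. Funct. Anal. {\bf80} (1988).

\bibitem[BB]{BB} J. Bourgain and H. Brezis, {\sl On the equation
$\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math.
Soc. {\bf16} (2003).

\bibitem[BBM$_1$]{BBM1} J. Bourgain, H. Brezis and P. Mironescu, {\sl Lifting in
Sobolev spaces}, J. Anal. Math. {\bf80} (2000).

\bibitem[BBM$_2$]{BBM2} J. Bourgain, H. Brezis and P. Mironescu, {\sl Lifting,
degree, and distributional Jacobian revisited}, Comm. Pure Appl. Math. {\bf58}
(2005).

\bibitem[BS]{BS} U. Bunke and T. Schick, {\sl Uniqueness of smooth extensions of
generalized cohomology theories}, J. Topol. {\bf3} (2010).

\bibitem[CG]{CG} R. Caniato and F. Gaia, {\sl Weak and strong $L^p$-limits of
vector fields with finitely many integer singularities in dimension $n$},
arXiv:2210.04730.

\bibitem[CS]{CS} J. Cheeger and J. Simons, {\sl Differential characters and
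geometric invariants}, Lecture Notes in Math. {\bf1167}, Springer, 1985.

\bibitem[Ch]{Ch} I. Chevyrev, {\sl Yang--Mills measure on the two-dimensional
torus as a random distribution}, Comm. Math. Phys. {\bf372} (2019).

\bibitem[DI]{DI} J. D\'avila and R. Ignat, {\sl Lifting of BV functions with
values in $S^1$}, C. R. Math. Acad. Sci. Paris {\bf337} (2003).

\bibitem[DT]{DT} T. DeGrand and D. Toussaint, {\sl Topological excitations and
Monte Carlo simulation of Abelian gauge theory}, Phys. Rev. D {\bf22} (1980).

\bibitem[F]{F} H. Federer, {\sl Geometric Measure Theory}, Springer, 1969.

\bibitem[GMS]{GMS} M. Giaquinta, G. Modica and J. Sou\v cek, {\sl Cartesian
Currents in the Calculus of Variations II}, Springer, 1998.

\bibitem[HL]{HL} R. Harvey and B. Lawson, {\sl From sparks to grundles ---
differential characters}, Comm. Anal. Geom. {\bf14} (2006), 25--58.

\bibitem[HLZ]{HLZ} R. Harvey, B. Lawson and J. Zweck, {\sl The de Rham--Federer
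theory of differential characters and character duality}, Amer. J. Math.
{\bf125} (2003), 791--847.

\bibitem[M]{M} P. Mironescu, {\sl Decomposition of $S^1$-valued maps in Sobolev
spaces}, C. R. Math. Acad. Sci. Paris {\bf348} (2010).

\bibitem[MV]{MV} P. Mironescu and J. Van Schaftingen, {\sl Lifting in compact
covering spaces for fractional Sobolev mappings}, Anal. PDE {\bf14} (2021).

\bibitem[N]{N} H.-M. Nguyen, {\sl Inequalities related to liftings and
applications}, C. R. Math. Acad. Sci. Paris {\bf346} (2008).

\bibitem[NIF]{NIF} {\sl Normal and integral filling norms}, preprint,
arXiv:2612.18885 (2026).

\bibitem[PR]{PR} M. Petrache and T. Rivi\`ere, {\sl Weak closure of singular
abelian $L^p$-bundles in $3$ dimensions}, Geom. Funct. Anal. {\bf21} (2011).

\bibitem[SS]{SS} J. Simons and D. Sullivan, {\sl Axiomatic characterization of
ordinary differential cohomology}, J. Topol. {\bf1} (2008).

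\bibitem[T]{T} H. Triebel, {\sl Theory of Function Spaces II}, Birkh\"auser,
1992.

\bibitem[Y]{Y} R. Young, {\sl Quantitative nonorientability of embedded cycles},
Duke Math. J. {\bf167} (2018).

\end{thebibliography}

\end{document}
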